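\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{bm}
\usepackage{braket}
\begin{document}

\title{Simultaneous readout of many transmons using one compact superconducting resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that a single mode of a compact lumped-element resonator can read out $N$ transmons at once, in a single shot, in a time proportional to $\sqrt N$. The qubits are attached by switchable longitudinal couplers, which are modulated with orthogonal tones. In the longitudinal-coupling model the readout is exactly free of crosstalk, and we prove that no passive network, preset pulse shape or measurement gives a better scaling. Earlier protocols in this model need a time linear or exponential in $N$. For a demonstrated parallel-plate-capacitor resonator with an internal quality factor of only $10^3$, the model gives readout of 20 transmons in 190~ns with a noise-induced error below $4\times10^{-4}$ per qubit. The resonator area per qubit falls from 0.04 to 0.002~mm$^2$.
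\end{abstract}

\maketitle

Superconducting qubits have been measured through microwave resonators since the first circuit quantum electrodynamics experiments~\cite{wallraff}. In present processors each qubit has its own resonator, often with its own Purcell filter, and only the feedline is shared~\cite{jerger,heinsoo}. Such a dedicated circuit has recently measured one transmon in 97~ns with an error of 0.17\%~\cite{spring}, but it takes much more room than the qubit. Smaller resonators have been made with through-silicon vias~\cite{hazard} and kinetic inductance~\cite{wei}. Zotova \emph{et al.}~\cite{zotova} read out a transmon with a parallel-plate capacitor (PPC) resonator of 0.04~mm$^2$, at the price of a low internal quality factor $Q_\text{in}\sim10^3$--$10^4$. All these approaches still need $N$ resonators for $N$ qubits. Sharing one resonator would give a further saving on top of any of them.

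Four ways of sharing are closest to our work: joint dispersive readout~\cite{filipp}, transient dispersive readout~\cite{ginzel}, joint longitudinal readout~\cite{didier} and gated readout~\cite{touzard}. In the first, the state of the whole register is encoded in one frequency shift. In the second, proposed for spin qubits, the contributions of the qubits to the transient response are separated by a Laplace transform. In the third, Didier, Bourassa and Blais modulate longitudinal couplings~\cite{kerman,billangeon} at the resonator frequency with a different phase for each qubit, so that two qubits can occupy the two quadratures. Finally, Touzard \emph{et al.} switched on such a coupling for one of three transmons in a common cavity, which allows qubits to be measured in turn.

As shown below, the two longitudinal protocols need a time that grows exponentially and linearly with $N$, respectively. In this work, we reduce the growth to $\sqrt N$, prove that this is optimal, and give a coupler that implements the protocol with the resonator of Ref.~\onlinecite{zotova}. We borrow orthogonal tones from data transmission~\cite{weinstein}; a square-root advantage of simultaneous over sequential multiplexing is also familiar from classical sensor arrays~\cite{irwin}. Our results are analytical, and no device was measured or simulated.

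The resonator consists of a capacitance $C_r$ and a wire inductor with a grounded center. Its electrodes have the phases $\pm\theta/2$, where
\[
\theta=\theta_z(a+a^\dag),\qquad \theta_z=\sqrt{2e^2/\hbar\omega_rC_r}.
\]
The common mode of the electrodes does not charge the PPC, lies far higher in frequency, and is omitted. Transmon $j$ is an island with phase $\varphi_j$ and charging energy $E_C$, grounded through a junction $E_J$. In place of a coupling capacitor, we connect the island to each electrode by two junctions of energy $E_K$. The five junctions enclose four loops. We thread them with the fluxes $\pi-2x_j$, $x_j$, $x_j$, $\pi-2x_j$ (in units of $\Phi_0/2\pi$), so that the phases across the four coupling junctions are
\[
\varphi_j\pm(\theta/2+x_j),\qquad \varphi_j\pm(\theta/2+\pi-x_j).
\]
Each pair on one electrode is a SQUID near half flux, as in Ref.~\onlinecite{lescanne}, an element that has been pumped to give longitudinal coupling for cat qubits~\cite{reglade}. The mirror symmetry follows the transmon molecule~\cite{dassonneville}.

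The capacitances of the four junctions produce no coupling, because all cross terms cancel in the sum of their squared voltages. Their Josephson energies add up to
\[
-2E_K\cos\varphi_j\,[\cos(\theta/2+x_j)-\cos(\theta/2-x_j)].
\]
Neglecting the offset charge, as usual for a transmon~\cite{koch}, we obtain
\begin{equation}\label{eq:circuit}
\begin{aligned}
H={}&\hbar\omega_ra^\dag a+\sum_j\left(4E_Cn_j^2-E_J\cos\varphi_j\right)\\
&+4E_K\sin\frac{\theta}{2}\sum_j\sin x_j\cos\varphi_j .
\end{aligned}
\end{equation}
This Hamiltonian has two exact properties. First, a transmon with $x_j=0$ is completely decoupled, even while the others are measured. It has no Purcell decay, through either the feedline or the PPC dielectric, and no dispersive shift. The absence of the shift matters in a shared resonator: the circuit of Ref.~\onlinecite{didier} retains about 5~MHz per qubit, so 20 qubits would move the resonance by up to 100~MHz. Second, $H$ is even in each $\varphi_j$ for any drive. The lowest transmon states $\ket g$ and $\ket e$ have opposite parity, so the readout cannot turn one into the other.

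To measure, we apply $x_j=x_0\cos[\omega_rt-\phi_j(t)]$. The first harmonic of $\sin x_j$ then has the amplitude $2J_1(x_0)$, where $J_1$ is the Bessel function. By the Hellmann--Feynman theorem,
\[
\braket{g|\cos\varphi|g}-\braket{e|\cos\varphi|e}
=\hbar\frac{\partial\omega_{ge}}{\partial E_J}\approx\sqrt{\frac{2E_C}{E_J}}.
\]
The average of these two matrix elements gives a known, state-independent drive on the resonator, which we cancel with a compensating drive. To first order in $\theta$ and in the rotating-wave approximation, the interaction takes the standard longitudinal form~\cite{didier}
\begin{equation}\label{eq:model}
H_\text{int}=\hbar\sum_{j=1}^N\sigma_j\left[g_j(t)a^\dag+g_j^*(t)a\right].
\end{equation}
Here $\sigma_j$ has the eigenvalue $s_j=+1$ on $\ket g$ and $s_j=-1$ on $\ket e$, and $g_j=ge^{i\phi_j}$ with
\begin{equation}\label{eq:g}
\hbar g=E_K\,\theta_z\,J_1(x_0)\sqrt{2E_C/E_J}.
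\end{equation}
We allow any waveforms with $|g_j(t)|\le g$ that vanish outside $0\le t\le T$. The results in Eqs.~\eqref{eq:motion}--\eqref{eq:linear} involve no approximation beyond the model~\eqref{eq:model} with linear damping. Corrections to the model are estimated afterwards.

First, we construct the protocol. Each $s_j$ is conserved. For a given string $\bm s$ the resonator stays in a coherent state, whose amplitude obeys
\begin{equation}\label{eq:motion}
\dot\alpha+\frac\kappa2\alpha=f(t)\equiv-i\sum_js_jg_j(t),\qquad\alpha(0)=0.
\end{equation}
The linewidth is $\kappa=\kappa_e+\omega_r/Q_\text{in}$, where $\kappa_e$ is the decay rate into the detected line. A phase-preserving amplifier of efficiency $\eta\le1$ delivers the record $z=\sqrt{\eta\kappa_e}\,\alpha+\xi$. The noise is Gaussian, with $\langle\xi(t)\xi^*(t')\rangle=\delta(t-t')$ and $\langle\xi(t)\xi(t')\rangle=0$.

Let $N=2M\ge4$. An odd number of qubits, or any subset, is measured by leaving channels unused. We assign two qubits to each of $M$ tones:
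\begin{equation}\label{eq:tones}
\begin{gathered}
g_{2k-1}=ige^{-i\nu_kt},\qquad g_{2k}=ig_{2k-1},\\
\nu_k=\frac{2\pi}{T}\left(k-\frac{M+1}{2}\right),\qquad k=1,\dots,M.
\end{gathered}
\end{equation}
During the pulse, $f=g\sum_kc_ke^{-i\nu_kt}$ with $c_k=s_{2k-1}+is_{2k}$.

Plain demodulation at $\nu_k$ would mix the channels, because all tones excite the same transient. We remove this mixing by also recording a short ring-down of length $\tau$. Define the continuous functions
\[
w_k(t)=\begin{cases}
e^{i\nu_kt},&0\le t\le T,\\[3pt]
e^{i\nu_kT}\dfrac{\sinh[\kappa(T+\tau-t)/2]}{\sinh(\kappa\tau/2)},&T<t\le T+\tau,
\end{cases}
\]
and take $u_k=\kappa w_k/2-\dot w_k$ as the demodulation weights:
\[
u_k(t)=\begin{cases}
(\kappa/2-i\nu_k)\,e^{i\nu_kt},&0\le t\le T,\\[3pt]
e^{i\nu_kT}\dfrac{\kappa\,e^{-\kappa(t-T)/2}}{1-e^{-\kappa\tau}},&T<t\le T+\tau.
\end{cases}
\]
Since $\alpha(0)=0$ and $w_k(T+\tau)=0$, integration by parts leaves no boundary terms. Equation~\eqref{eq:motion} and the orthogonality of the tones then give
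\begin{equation}\label{eq:demod}
\int_0^{T+\tau}u_k\,\alpha\,dt=\int_0^Tw_k\,f\,dt=gTc_k .
\end{equation}
Hence the estimate $\hat c_k=\int u_kz\,dt/(\sqrt{\eta\kappa_e}\,gT)$ equals $c_k$ plus a noise that does not depend on $\bm s$. Each quadrature of this noise has the variance $1/(2\eta S_k)$, where $S_k=\kappa_eg^2T^2/\int|u_k|^2dt$ is the number of useful signal photons per qubit:
\begin{equation}\label{eq:signal}
S_k=\frac{\kappa_e\,g^2T^2}{(\kappa^2/4+\nu_k^2)\,T+\kappa/(1-e^{-\kappa\tau})}.
\end{equation}
We assign the two qubits from the signs of $\mathrm{Re}\,\hat c_k$ and $\mathrm{Im}\,\hat c_k$. Each is wrong with the probability
\begin{equation}\label{eq:error}
\varepsilon_k=\tfrac12\,\mathrm{erfc}\sqrt{\eta S_k}
\end{equation}
for every one of the $2^N$ register states. The statistics of each outcome are independent of the states of the other qubits, so there is no crosstalk.

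We now choose $\kappa=\pi(N-2)/T$, so that $|\nu_k|\le\kappa/2$, and $\tau=3/\kappa$. Then
\begin{equation}\label{eq:achieved}
S_k\ge\frac{\kappa_e}{\kappa}\,\frac{g^2T^2}{\pi(N-2)/2+1.06}
>\frac{\kappa_e}{\kappa}\,\frac{2g^2T^2}{\pi N}.
\end{equation}
Using $\mathrm{erfc}\,y\le e^{-y^2}$, we arrive at the main result: all $N$ qubits are read with an error below $\varepsilon$ whenever
\begin{equation}\label{eq:time}
T\ge\frac{\sqrt N}{g}\left[\frac{\pi\kappa}{2\eta\kappa_e}\ln\frac1{2\varepsilon}\right]^{1/2}.
\end{equation}
At this pulse length the linewidth grows as $\sqrt N$. A low $Q_\text{in}$ therefore matters less as more qubits share the resonator.

Then, we show that the scaling cannot be improved. Let the mode $a$ belong to an arbitrary passive linear network, which may include filters, further resonators, losses and time-dependent couplers that conserve the photon number. The inputs are vacuum or coherent, and the waveforms are fixed in advance; squeezing and feedback are not covered. We count the lines and loss channels among the modes and give the receiver access to all of them.

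Given $\bm s$, the final field is a multimode coherent state. After removal of a known displacement, its amplitude vector is $V\bm s$, where
\[
V=-i\int_0^T\bm\psi(t)\,\bm g(t)^{\mathsf T}\,dt,\qquad\bm g=(g_1,\dots,g_N)^{\mathsf T}.
\]
Here $\bm\psi(t)$ is the final wave function of a photon placed in the mode $a$ at time $t$. It is a unit vector because the network is passive. The integrand has rank one, so its trace norm (the sum of its singular values) is $|\bm g(t)|$. By the triangle inequality for this norm, the singular values $\lambda_l$ of $V$ obey
\begin{equation}\label{eq:trace}
\sum_l\lambda_l\le A\equiv\int_0^T|\bm g(t)|\,dt\le gT\sqrt N .
\end{equation}

Take $\bm s$ uniformly random. The averaged field has the correlation matrix $VV^\dag$, so its eigenmodes contain $\lambda_l^2$ photons on average. A mode with mean photon number $n$ has at most the thermal entropy, which in bits is
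\[
G(n)=(1+n)\,h_2\!\left(\frac{n}{1+n}\right)\le2\sqrt n .
\]
Here $h_2$ is the binary entropy, and we used the known bound $h_2(p)\le[4p(1-p)]^{1/\ln4}\le2\sqrt{p(1-p)}$~\cite{topsoe}. By Holevo's theorem~\cite{holevo}, the information that any measurement yields about $\bm s$ is at most the entropy of the averaged field. By subadditivity, this entropy is at most $\sum_lG(\lambda_l^2)$.

On the other hand, suppose that qubit $j$ is assigned with the error $\varepsilon_j\le\varepsilon\le1/2$. The bits are independent, so by Fano's inequality the information is at least $\sum_j[1-h_2(\varepsilon_j)]$. Together,
\begin{equation}\label{eq:info}
N[1-h_2(\varepsilon)]\le\sum_lG(\lambda_l^2)\le2A .
\end{equation}
Every network, waveform and measurement in this class thus requires
\begin{equation}\label{eq:limit}
T\ge\frac{\sqrt N}{2g}\,[1-h_2(\varepsilon)].
\end{equation}
At fixed error and efficiency, Eqs.~\eqref{eq:time} and \eqref{eq:limit} differ by a factor independent of $N$.

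Equation~\eqref{eq:info} also shows why the earlier longitudinal protocols are slower. If at most $m$ couplings are on at a time, as in gated readout, then $A\le gT\sqrt m$, and $T$ grows at least linearly with $N$ at fixed $m$. If all couplings share one waveform up to constant complex factors, as in Ref.~\onlinecite{didier}, then $V$ has rank one. Since $G(n)\le\log_2[3(1+n)]$, this requires
\begin{equation}\label{eq:exp}
1+Ng^2T^2\ge\tfrac13\,2^{N[1-h_2(\varepsilon)]}.
\end{equation}

For linear demodulation without crosstalk we can also find the exact constant. Such a receiver uses normalized modes $\bm b_j$, not necessarily orthogonal, with
\[
\mathrm{Re}\,(\bm b_j^\dag V\bm s)=\sqrt{S_j}\,s_j\quad\text{for all }\bm s.
\]
This definition of $S_j$ agrees with Eq.~\eqref{eq:signal}. Split every amplitude into its two quadratures, so that $V$ and the matrix with columns $\bm b_j$ become real matrices $W$ and $B$. Then $B^{\mathsf T}W=\mathrm{diag}(\sqrt{S_j})$. The Cauchy--Schwarz inequality for Gram determinants and Hadamard's inequality $\det(B^{\mathsf T}B)\le1$ give
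\[
\prod_jS_j\le\det(B^{\mathsf T}B)\det(W^{\mathsf T}W)\le\det(W^{\mathsf T}W).
\]
The integrand of $W$ has rank at most two and Frobenius norm $|\bm g(t)|$, so its trace norm is at most $\sqrt2\,|\bm g(t)|$. The $N$ singular values of $W$ therefore add up to at most $\sqrt2A$, and their product is at most $(\sqrt2A/N)^N$. Hence
\begin{equation}\label{eq:linear}
\min_jS_j\le\Big(\prod_jS_j\Big)^{1/N}\le\frac{2g^2T^2}{N}.
\end{equation}

The constant 2 is reached by a lossless resonator with a switchable output, as in catch-and-release readout~\cite{sete}, in the limit of instantaneous release. Divide the pulse into $M$ equal slots. In slot $l$, keep the resonator closed and apply $g_{2k-1}=ige^{-2\pi ikl/M}$ and $g_{2k}=ig_{2k-1}$. At the end of the slot, release the field. The $l$th wave packet has the amplitude $(gT/M)\sum_kc_ke^{-2\pi ikl/M}$. The unitary Fourier transform of the $M$ packets gives the amplitudes $gTc_k/\sqrt M$, that is, $S_j=2g^2T^2/N$. By Eq.~\eqref{eq:achieved}, a plain resonator without a switch or filter comes within a factor $\sqrt{\pi\kappa/\kappa_e}$ of this optimal pulse length.

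\begin{table}
\begin{tabular}{|l|c|c|}
\hline
Protocol & Scaling of $T$ & $T$ for $N=20$\\
\hline
One common waveform~\cite{didier} & exponential & $>1000$~ns\\
\hline
One qubit at a time~\cite{touzard} & $N$ & $>610$~ns\\
\hline
Two qubits at a time & $N$ & $>300$~ns\\
\hline
Orthogonal tones, Eq.~\eqref{eq:tones} & $\sqrt N$ & 180~ns\\
\hline
Ideal switch, Eq.~\eqref{eq:linear} & $\sqrt N$ & 97~ns\\
\hline
\end{tabular}
\caption{Calculated pulse lengths for one shared resonator at $g/2\pi=20$~MHz and $S=15$ photons per qubit ($\varepsilon=3.7\times10^{-4}$ at $\eta=0.38$). The first row follows from Eq.~\eqref{eq:exp}. The next two use $S_j\le g^2t_j^2$ for a qubit coupled during a time $t_j$. The fourth row includes the loss for $Q_\text{in}=10^3$; the others allow lossless networks.}
\label{table:times}
\end{table}

Next, we evaluate the protocol with the parameters reported in Ref.~\onlinecite{zotova}. We take resonator 10~C, with $\omega_r/2\pi=7.12$~GHz and $C_r=2.05$~pF, which gives $\theta_z=0.073$. Any wiring capacitance is counted as part of this large $C_r$. The transmons have $E_J/h=11.4$~GHz, $E_C/h=334$~MHz and $\omega_{ge}/2\pi=5.19$~GHz. For $E_K=E_J/4$ and $x_0=0.88$, Eq.~\eqref{eq:g} gives $g/2\pi=20$~MHz. This is a design value, about twice that proposed in Ref.~\onlinecite{didier} and well above that measured in Ref.~\onlinecite{touzard}. We use the efficiency $\eta=0.38$ reported in Ref.~\onlinecite{spring}.

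For $N=20$ and $T=180$~ns we have $\kappa/2\pi=50$~MHz and $\tau=9.5$~ns. On the weakest tone, Eqs.~\eqref{eq:signal} and \eqref{eq:error} give $S=15.0$ and $\varepsilon=3.7\times10^{-4}$ for $Q_\text{in}=10^3$. For $Q_\text{in}=10^4$ they give $S=17.2$ and $\varepsilon=1.5\times10^{-4}$. No waiting for photon depletion is needed before the next gate, since the qubits decouple when the pulse ends. The protocols are compared in Tab.~\ref{table:times}.

Finally, we consider departures from the model. An extra force $\delta f$ in Eq.~\eqref{eq:motion} shifts $\hat c_k$ by $\delta c_k=\int w_k\,\delta f\,dt/gT$. The Gram matrix of the $w_k$ is $T$ times the identity plus a rank-one term from the ring-down. There $|w_k|\le e^{-\kappa(t-T)/2}$, so the norm of this matrix is at most $T+M/\kappa$. With $\|f\|^2\equiv\int|f|^2dt=Ng^2T$, the rms bias per qubit obeys
\begin{equation}\label{eq:bias}
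\Big(\frac1N\sum_k|\delta c_k|^2\Big)^{1/2}\le\rho\,\sqrt{1+\frac{M}{\kappa T}},\qquad\rho=\frac{\|\delta f\|}{\|f\|}.
\end{equation}
In our example the square root equals 1.09. Equation~\eqref{eq:motion} also gives $\|\alpha\|\le2\|f\|/\kappa$, so the time-averaged photon number is at most $4Ng^2/\kappa^2\approx13$. The three contributions to $\rho$ below are leading-order estimates, not rigorous bounds on the full circuit.

The first comes from junction mismatch. If each $E_K$ is off by at most a fraction $d$, an idle coupler leaves the energy $-\sum_\pm E_\pm\cos(\varphi\mp\theta/2)$ with $|E_\pm|\le2dE_K$. The part even in $\theta$ gives a dispersive shift $\hbar|\chi|\le\frac12dE_K\theta_z^2\sqrt{2E_C/E_J}$. For $d=1\%$ this is 18~kHz, so $\rho\lesssim2N|\chi|/\kappa=1.5\%$. The odd part sends a fraction $\beta\le2dE_K/E_J$ of the transmon current through the resonator impedance $Z$. With $C_t=e^2/2E_C$ and a frequency-independent conductance $\kappa C_r$, the resulting decay rate is
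\[
T_\text{Purcell}^{-1}=\beta^2\omega_{ge}^2C_t\,\mathrm{Re}\,Z(\omega_{ge})\approx\beta^2r^2\frac{C_t}{C_r}\,\kappa,
\]
where $r=\omega_{ge}^2/(\omega_r^2-\omega_{ge}^2)=1.13$. We obtain $T_\text{Purcell}\gtrsim3.5$~ms without a filter. The estimate in Ref.~\onlinecite{zotova} is 380~$\mu$s, for a linewidth about a hundred times smaller.

The second comes from terms of order $g^2$. The coupler changes $\omega_{ge}^2$ by a slow term $-4g\omega_{ge}X_j$, with $X_j=2\,\mathrm{Re}(\alpha e^{-i\phi_j})$, and by a term of amplitude $8g\omega_{ge}|\alpha|$ at $2\omega_r$. For a harmonic transmon, the second-order frequency shift is $(2g^2/\omega_{ge})(2r|\alpha|^2-X_j^2)$. The state-independent part of the resulting force cancels within each pair of qubits, apart from a shift of $\omega_r$ that can be calibrated. The state-dependent part is at most $(2g^2/\omega_{ge})(1+|r-1|)|\alpha|$ per qubit. This gives $\rho\lesssim14\%$ if all 20 contributions add in phase, and about 3\% for random states.

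The third comes from the cubic term of $\sin(\theta/2)$. It changes the force by a fraction of at most $\frac38\theta_z^2|\alpha|^2$, which is 2.6\% at 13 photons and more at the peaks of the multitone signal. We assume here that the compensating drive is applied through one extra coupler with a grounded island. Its energy is also proportional to $\sin(\theta/2)$, so the cancellation holds at every order in $\theta$. For scale, a 5\% bias against the signal would raise the error on the weakest tone from $3.7\times10^{-4}$ to $7\times10^{-4}$.

Qubit relaxation adds an error of order $T/T_1$, and would dominate for the $T_1=6.6~\mu$s of Ref.~\onlinecite{zotova}. A decay at time $t_0$ on tone $l$ shifts $\hat c_k$ by $(2/T)\int_{t_0}^Te^{i(\nu_k-\nu_l)t}dt$, times $1$ or $i$. This does not affect the partner qubit, and has a modulus of at most $2/(\pi|k-l|)<1$ on the other tones. One decay can therefore weaken, but not reverse, the mean signal of another qubit. We have not analyzed multiphoton transitions to higher transmon levels~\cite{dumas}, which must be checked for a particular device. The $\sqrt N$ law applies while $\kappa\ll\omega_{ge},\omega_r$ and the layout remains lumped.

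In summary, one resonator mode can read out $N$ longitudinally coupled qubits without crosstalk in a time proportional to $\sqrt N$. This scaling is optimal for passive networks with coherent inputs and preset pulses, and $2g^2T^2/N$ is the sharp limit on the signal of crosstalk-free linear demodulation. In the model, a single PPC resonator of 0.04~mm$^2$ serves 20 transmons in 190~ns, about twice the duration reported for one transmon with a dedicated resonator and filter~\cite{spring}. The cost is four extra junctions and two flux controls per qubit, together with the wiring to the shared resonator. An experimental test is the next step.

\section*{Data Availability Statement}
No data were generated. All numerical values follow from the formulas in the text and the cited parameters.

\begin{thebibliography}{99}
\bibitem{wallraff} A. Wallraff \emph{et al.}, Nature \textbf{431}, 162 (2004).
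\bibitem{jerger} M. Jerger \emph{et al.}, Appl. Phys. Lett. \textbf{101}, 042604 (2012).
\bibitem{heinsoo} J. Heinsoo \emph{et al.}, Phys. Rev. Applied \textbf{10}, 034040 (2018).
\bibitem{spring} P. A. Spring, A. L. Hesse, S. Wang, S. Tamate, and Y. Nakamura, ``Low-leakage superconducting-qubit measurement with sub-100-ns total duration,'' arXiv:2608.25484 (2026).
\bibitem{hazard} T. M. Hazard \emph{et al.}, ``Characterization of superconducting through-silicon vias as capacitive elements in quantum circuits,'' Appl. Phys. Lett. \textbf{123} (2023).
\bibitem{wei} X. Wei \emph{et al.}, ``Compact superconducting transmon qubit circuits made of ultrathin NbN,'' Appl. Phys. Lett. \textbf{123} (2023).
\bibitem{zotova} J. Zotova, S. Sanduleanu, G. Fedorov, R. Wang, J. S. Tsai, and O. Astafiev, ``Control and readout of a transmon using a compact superconducting resonator,'' arXiv:2312.15753 (2023).
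\bibitem{filipp} S. Filipp \emph{et al.}, Phys. Rev. Lett. \textbf{102}, 200402 (2009).
\bibitem{ginzel} F. Ginzel and G. Burkard, ``Theory of the simultaneous transient dispersive readout of multiple spin qubits,'' arXiv:2306.03564 (2023).
\bibitem{didier} N. Didier, J. Bourassa, and A. Blais, Phys. Rev. Lett. \textbf{115}, 203601 (2015).
\bibitem{touzard} S. Touzard \emph{et al.}, Phys. Rev. Lett. \textbf{122}, 080502 (2019).
\bibitem{kerman} A. J. Kerman, New J. Phys. \textbf{15}, 123011 (2013).
\bibitem{billangeon} P.-M. Billangeon, J. S. Tsai, and Y. Nakamura, Phys. Rev. B \textbf{91}, 094517 (2015).
\bibitem{weinstein} S. B. Weinstein and P. M. Ebert, IEEE Trans. Commun. Technol. \textbf{19}, 628 (1971).
\bibitem{irwin} K. D. Irwin \emph{et al.}, Supercond. Sci. Technol. \textbf{23}, 034004 (2010).
\bibitem{lescanne} R. Lescanne \emph{et al.}, Nat. Phys. \textbf{16}, 509 (2020).
\bibitem{reglade} U. R\'eglade \emph{et al.}, Nature \textbf{629}, 778 (2024).
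\bibitem{dassonneville} R. Dassonneville \emph{et al.}, Phys. Rev. X \textbf{10}, 011045 (2020).
\bibitem{koch} J. Koch \emph{et al.}, Phys. Rev. A \textbf{76}, 042319 (2007).
\bibitem{topsoe} F. Tops{\o}e, J. Inequal. Pure Appl. Math. \textbf{2}, Article 25 (2001).
\bibitem{holevo} A. S. Holevo, Probl. Inf. Transm. \textbf{9}, 177 (1973).
\bibitem{sete} E. A. Sete, A. Galiautdinov, E. Mlinar, J. M. Martinis, and A. N. Korotkov, Phys. Rev. Lett. \textbf{110}, 210501 (2013).
\bibitem{dumas} M. F. Dumas \emph{et al.}, Phys. Rev. X \textbf{14}, 041023 (2024).
\end{thebibliography}

\end{document}
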